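# Exceptional parameters and the Gabriel-Roiter measures of homogeneous modules over tame algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field and $A$ a tame finite dimensional $k$-algebra. By a theorem of Crawley-Boevey, almost all members of a one-parameter family of indecomposable $A$-modules lie in homogeneous tubes. In the first part of the paper we bound the number of exceptions by an absolute constant: the families can be given by pencils with at most eight exceptional parameters each. No bound smaller than seven is possible. We then show that the Gabriel-Roiter measure and the Gabriel-Roiter submodules of a homogeneous module are the same for all the remaining parameters, as Szántó and Szöllősi proved for tame quivers. As an application we decide Bo Chen's conjecture that an algebra is wild exactly when it has infinitely many Gabriel-Roiter segments. Every wild algebra has infinitely many, but so does every tame algebra which is not domestic.

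**Key words.** Tame algebra, homogeneous tube, matrix pencil, Gabriel-Roiter measure, Gabriel-Roiter segment.

**2020 Mathematics Subject Classification.** 16G60, 16G70, 16G20.

## 1. Introduction

Let $k$ be an algebraically closed field and $A$ a basic finite dimensional $k$-algebra. Modules are finite dimensional right modules unless stated otherwise. We write $|M|$ for the length of $M$, $\tau$ for the Auslander-Reiten translate and $\nu$ for the Nakayama functor.

By a *family* we mean an $A[x]$-module $B$ which is free of finite rank over $k[x]$. The algebra $A$ is *tame* if, for each $d$, the indecomposables of dimension $d$ occur among the fibres $B/(x-\lambda)B$ of finitely many families. It is *domestic* if there is one finite set of families such that, in each dimension, almost all indecomposables have the form $B/(x-\lambda)^rB$. If $A$ is not tame, then by Drozd's theorem [7] it is *wild*: some exact functor from the finite dimensional $k\langle y,z\rangle$-modules to the $A$-modules preserves indecomposability and non-isomorphy.

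A *homogeneous tube* is an Auslander-Reiten component with modules $T_1,T_2,\dots$ and almost split sequences $0\to T_r\to T_{r-1}\oplus T_{r+1}\to T_r\to0$, where $T_0=0$. Its *mouth* is $T_1$.

For subsets $I\ne J$ of $\mathbb N$, write $I<J$ if the least element of their symmetric difference lies in $J$. The *Gabriel-Roiter (GR) measure* $\mu(M)$ is the largest set $\{|M_1|,\dots,|M_t|\}$ arising from a chain $M_1\subset\dots\subset M_t$ of indecomposable submodules of $M$. A proper indecomposable submodule $X$ of an indecomposable $M$ is a *GR submodule* if $\mu(M)=\mu(X)\cup\{|M|\}$. Two measures of indecomposables lie in the same *GR segment* if only finitely many such measures lie between them.

For a tame quiver the tubes are indexed by the projective line, and at most three are not homogeneous [8]. Building on this and on Bo Chen's work [2], Szántó and Szöllősi [16] show that all simple homogeneous modules of dimension $\delta$ have the same GR measure and the same GR submodules. They also show that these modules are extensions of a Kronecker pair.

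For a general tame algebra there is no classification to start from. Crawley-Boevey [5] proved that in each dimension almost all indecomposables lie in homogeneous tubes, and the converse holds as well [4]. The families can be taken linear in the parameter [15], and the total number of families and isolated modules is bounded in terms of the dimension in [1]. We know of no earlier bound, independent of the family, for the number of parameters that must be discarded. Our main result is a bound which is also independent of the algebra.

**Theorem.** *Let $A$ be tame and $d\ge1$. There are finitely many pencils $\sigma+xu$ of maps between projective modules, each with a set $\Sigma\subset k$ of at most eight elements, which have the following properties. Put $B=\operatorname{Cok}(\sigma+xu)$ and $R_\lambda[r]=B/(x-\lambda)^rB$.*

*a) For every $\lambda\notin\Sigma$, the modules $R_\lambda[r]$, $r\geq1$, form a homogeneous tube with mouth $R_\lambda=R_\lambda[1]$. Different values of $\lambda$ give different tubes.*

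*b) All but finitely many indecomposables of dimension at most $d$ lie in these tubes.*

Outside $\Sigma$ the GR theory behaves as it does for tame quivers.

**Theorem.** *For each of these pencils, the length $h$, the GR measure and the isomorphism classes of GR submodules of $R_\lambda$ are the same for all $\lambda\notin\Sigma$. Moreover $\mu(R_\lambda[r])=\mu(R_\lambda)\cup\{2h,\dots,rh\}$.*

Bo Chen conjectured in [3, Conjecture 1.3] that an algebra is wild if and only if it has infinitely many GR segments, and he proved this for hereditary algebras. We show that one implication always holds and the other fails.

**Theorem.** *An algebra which is not domestic, whether tame or wild, has infinitely many GR segments. The GR measures of a wild algebra contain a densely ordered set.*

We use the reduction algorithm of Drozd, in the form given by Crawley-Boevey for bimodules [6]. The idea behind the bound comes from weighted projective lines [9], where five weighted points produce the five subspace problem. The difficulty is that the reduction only sees an affine line, over which all vector bundles are trivial, and that our modules may have large endomorphism rings. In Section 5 we apply the pencil to a long preprojective Kronecker module. We show that morphisms between the resulting objects act through constant matrices, and this recovers the five subspaces.

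We do not decide whether the optimal bound is seven or eight. We also do not treat an analogue of the defect $-1$ theorem of [16], nor the part of Chen's conjecture which concerns direct predecessors.

## 2. Facts on presentations over tame algebras

A *presentation* $M$ is a radical map $\sigma_M:M^1\to M^0$ between projective modules. Its *size* is the number of indecomposable summands of $M^1\oplus M^0$. Put
$$\mathcal P(M,N)=\operatorname{Hom}(M^1,N^1)\times\operatorname{Hom}(M^0,N^0),\qquad E(M,N)=\operatorname{rad}(M^1,N^0).$$
For $f=(f^1,f^0)\in\mathcal P(M,N)$ let $\partial f=\sigma_Nf^1-f^0\sigma_M\in E(M,N)$. In products $fe$ and $ef$ with $e\in E$, the appropriate component of $f$ is understood. Then $\partial(gf)=(\partial g)f+g\,\partial f$.

The *morphisms* are the $f$ with $\partial f=0$, and the elements $\partial f$ are the *coboundaries*. For $e\in E(M,M)$ we write $M+e$ for the presentation with map $\sigma_M+e$. The cokernel functor is full. The indecomposable presentations are the minimal presentations of the indecomposable modules, together with finitely many of the form $P\to0$.

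In Sections 2 and 4–7 the algebra $A$ is tame.

**Lemma 2.1.** *Let $M_c$ be presentations on fixed projectives, depending polynomially on $c$ in a nonempty open set $O\subset k^2$. It is impossible that each $M_c$ has an indecomposable summand which is a summand of no other $M_{c'}$.*

*Proof.* Almost all such summands are minimal presentations of indecomposables of bounded dimension. These modules are fibres $Y_y$ of finitely many families, where $y$ runs over a finite union of lines. The pairs $(c,y)$ for which $Y_y$ is a summand of $\operatorname{Cok}M_c$, and of no other $\operatorname{Cok}M_{c'}$, form a constructible set. It has dimension at most one, since $y$ determines $c$. Yet its projection contains almost all points of $O$. ∎

**Theorem 2.2.** *a) ([5, Theorem D]) In each dimension, all but finitely many indecomposables $X$ satisfy $\tau X\cong X$.*

*b) ([11]) If $X\cong\tau X$ is indecomposable and belongs to a representation-infinite block, then its Auslander-Reiten component is a homogeneous tube.*

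**Lemma 2.3.** *Let $H$ be the minimal presentation of an indecomposable module fixed by $\tau$, and let $N$ be any presentation.*

*a) If $w\in E(H,N)$ and $gw$ is a coboundary for every morphism $g:N\to H$, then $w$ is a coboundary.*

*b) If $w\in E(N,H)$ and $wh$ is a coboundary for every morphism $h:H\to N$, then $w$ is a coboundary.*

*Proof.* Put $e(M,N)=\operatorname{Hom}(M^1,N^0)/\partial\mathcal P(M,N)$ and $\kappa M=\operatorname{Ker}\nu\sigma_M$. The space $e(M,N)$ is the cokernel of $\operatorname{Hom}(M^0,\operatorname{Cok}N)\to\operatorname{Hom}(M^1,\operatorname{Cok}N)$. Hence its dual is $\operatorname{Hom}(\operatorname{Cok}N,\kappa M)$, naturally in both variables. Since $\kappa H=\tau\operatorname{Cok}H$, there is an isomorphism $\theta:\operatorname{Cok}H\to\kappa H$. We view it as a linear form on $e(H,H)$.

Every map $\operatorname{Cok}N\to\kappa H$ equals $\theta\circ\operatorname{Cok}g$ for a morphism $g$. So every linear form on $e(H,N)$ is $w\mapsto\theta(gw)$, which proves a).

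Every map $\kappa H\to\kappa N$ extends to the injective copresentations $\nu\sigma_H$ and $\nu\sigma_N$, so it is induced by a morphism $h$. Thus every linear form on $e(N,H)$ is $w\mapsto\theta(wh)$, which proves b). ∎

## 3. Facts on the GR measure

A set $J$ *starts with* $I$ if $I$ is an initial segment of $J$. We need only the following result.

**Theorem 3.1** (Main Property of Gabriel and Ringel; see [13] and [16, Theorem 3.2]). *Let $X,Y_1,\dots,Y_t$ be indecomposable, let $f:X\to\bigoplus Y_i$ be injective, and put $J=\max\mu(Y_i)$. Then $\mu(X)\le J$, and equality forces $f$ to split. If $J$ starts with $\mu(X)$, then some component of $f$ is injective.*

## 4. Reduction of presentations

A *stage* is given by a finite set of presentations, called *types*, and by subspaces $E'(K,L)\subset E(K,L)$ for all types $K,L$. For sums $M=\bigoplus K\otimes V_K$ and $N=\bigoplus K\otimes W_K$ put
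$$E'(M,N)=\bigoplus_{K,L}E'(K,L)\otimes\operatorname{Hom}(V_K,W_L).$$
The *objects* of the stage are the presentations $\bigoplus K\otimes V_K+e$ with $e\in E'$. They may have any size. We write $e_M$ for the term $e$ of an object $M$. For objects $M,N$ let
$$\mathcal K(M,N)=\{f\in\mathcal P(M,N)\mid\partial f\in E'(M,N)\}.$$
This space contains all morphisms. We require the following.

- **(S1)** $\mathcal K(M,N)=\bigoplus\mathcal K(K,L)\otimes\operatorname{Hom}(V_K,W_L)$, whatever $e_M$ and $e_N$ are.
- **(S2)** $\mathcal KE'+E'\mathcal K\subset E'$. In particular $\mathcal K$ is a category.
- **(S3)** In $\mathcal K$ the types are pairwise non-isomorphic and have local endomorphism rings.

The radical $\mathcal R$ of $\mathcal K$ is nilpotent. Modulo $\mathcal R$, an element $f\in\mathcal K(M,N)$ is a collection of linear maps $\bar f_K:V_K\to W_K$, its *scalar parts*.

At stage $0$ the types are $P\to0$ and $0\to P$, with $P$ indecomposable projective, and $E'=E$. Every presentation is isomorphic to an object of this stage.

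If $E'\ne0$, choose a $\mathcal K$-subbimodule $E''\subset E'$ of codimension one. It differs from $E'$ at a single pair of types $(K,L)$, and $\mathcal RE'+E'\mathcal R\subset E''$. Choose $u\in E'(K,L)\setminus E''$. For an object $M$ we have $e_M\equiv u\otimes X_M$ modulo $E''$, with $X_M:V_K\to V_L$. There are three kinds of *step*.

*Regularization.* Suppose $u\equiv\partial v$ modulo $E''$ with $v\in\mathcal K(K,L)$. We may take $v\in\mathcal R$, because $\partial1=0$. Conjugation by $1+v\otimes X_M$ makes $X_M=0$. The new types are the old ones.

Otherwise $\partial\mathcal K\subset E''$ on the types, and for $f\in\mathcal K(M,N)$ we have
$$\partial f\equiv u\otimes(X_N\bar f_K-\bar f_LX_M)\pmod{E''}.\tag{1}$$

*Edge.* If $K\neq L$, bring $X_M$ to rank normal form. The new types are the old ones and $(K\oplus L)+u$.

*Loop.* If $K=L$, bring $X_M$ to Jordan normal form. For a $k[x]$-module $V$ put $H(V)=K\otimes V+u\otimes x$. The type $K$ is replaced by the presentations $H_\lambda[r]=H(k[x]/(x-\lambda)^r)$. We write $H_\lambda=H_\lambda[1]=K+\lambda u$.

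Any finite set of new types, together with $E''$, is again a stage. Indeed, if $\partial f\in E''$, then $f\in\mathcal K$. Changing $e_M$ and $e_N$ within $E''$ therefore changes $\partial f$ within $E''$. This gives (S1), and (S2) is inherited. Condition (S3) is clear after a regularization. In the other two cases, (1) shows that the new category is, modulo a nilpotent ideal, a category of representations of a quiver with one arrow. The new types correspond to distinct indecomposable representations. In particular the $H_\lambda[r]$ are indecomposable and pairwise non-isomorphic.

Fix a loop step. We call $\lambda\in k$ *right special* if $E''(N,H_\lambda)$ contains a non-coboundary for some object $N$ of the stage. We call it *left special* if this happens for some $E''(H_\lambda,N)$. Let $\Sigma$ be the set of values which are special on either side.

**Lemma 4.1.** *The set $\Sigma$ is finite.*

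*Proof.* Put $\Lambda=\mathcal K(K,K)$, and let $\partial_\lambda$ be $\partial$ on $\mathcal P(H_\lambda,H_\lambda)$. We first claim that $E''(K,K)\subset\partial_\lambda\Lambda$ for almost all $\lambda$.

Suppose not, and take a composition series of the $\Lambda$-bimodule $E''(K,K)$. Then some factor $(kw\oplus F)/F$ satisfies $w\notin\partial_\lambda\Lambda+F$ for infinitely many $\lambda$, hence for almost all $\lambda$. For these $\lambda$ consider the presentations $K+\lambda u+\beta w$ with $\beta\in k$. They are indecomposable by (S1) and (S3). An isomorphism $f$ between two of them forces $\lambda=\lambda'$ by (1). It then gives $\partial_\lambda f\equiv\bar f(\beta-\beta')w$ modulo $F$, so $\beta=\beta'$. This contradicts Lemma 2.1 and proves the claim.

By Theorem 2.2 a), $\operatorname{Cok}H_\lambda$ is also fixed by $\tau$ for almost all $\lambda$. Let $\lambda$ have both properties, and let $w\in E''(N,H_\lambda)$. Every morphism $h:H_\lambda\to N$ lies in $\mathcal K$, so $wh\in E''(K,K)$ is a coboundary. By Lemma 2.3, $w$ is a coboundary. The left side is treated in the same way. ∎

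**Lemma 4.2.** *Let $\lambda\notin\Sigma$, and let $L=H(V)$, where $\lambda$ is the only eigenvalue on $V$. Let $N$ be an object which either has the same form, or is such that $\lambda$ is not an eigenvalue of $X_N$. Then*
$$E''(N,L)=\partial\mathcal R(N,L),\qquad E''(L,N)=\partial\mathcal R(L,N).$$

*Proof.* By (1), $\partial\mathcal R\subset E''$. Choose bases in which the operators with eigenvalue $\lambda$ are triangular. Then $\partial:\mathcal R\to E''$ is block triangular. So we may assume that $L=H_\lambda$, and that $N=H_\lambda$ in the first case.

An element of $E''$ now has the form $\partial f$, and $f\in\mathcal K$. If $N=H_\lambda$, subtract a scalar from $f$. In the other case, (1) shows that $\bar f_K=0$. ∎

**Lemma 4.3.** *If $M$ is an indecomposable object and $X_M$ has an eigenvalue $\lambda\notin\Sigma$, then $M\cong H_\lambda[r]$ for some $r$.*

*Proof.* Write $M=(L\oplus N)+c$. Here $L=H(V)$ comes from the generalized eigenspace of $\lambda$, and $c\in E''$ has zero $(N,N)$-block. By Lemma 4.2, $c=\partial h$ for some $h\in\mathcal R$, with $\partial$ taken on $L\oplus N$. A direct computation gives
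$$(1+h)\sigma_M(1+h)^{-1}=\sigma_{L\oplus N}+hc(1+h)^{-1}.$$
Absorb the $(N,N)$-block of the last term into $N$. If $c\in\mathcal R^jE''$, the remaining blocks lie in $\mathcal R^{j+1}E''$. After finitely many repetitions $c=0$. Then $N=0$, and $V$ is a single Jordan block. ∎

Now fix an integer $m\geq 1$ and perform steps, starting from stage $0$. At each step keep only the types of size at most $m$. At a loop step, moreover, keep $H_\lambda[r]$ only for $\lambda\in\Sigma$. The $H_\lambda[r]$ with $\lambda\notin\Sigma$ are said to be *removed*.

Write $E_s$ and $\mathcal K_s$ for the data of stage $s$. Objects of stage $s+1$ are objects of stage $s$, and $E_{s+1}$ is a $\mathcal K_s$-subbimodule of $E_s$.

**Proposition 4.4.** *At each stage, every indecomposable presentation of size at most $m$ is isomorphic to an object of that stage or to a presentation removed earlier. After finitely many steps $E_s=0$.*

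*Proof.* The first statement follows by induction from the description of the steps and Lemma 4.3.

For the second, consider the finite multiset of numbers $\dim E_s(M,M)$, where $M$ runs over the sums of types of size at most $2m$. A step at $(K,L)$ does not affect the sums in which $K$ or $L$ is absent. It replaces each of the other sums, and there is at least one, by finitely many sums with smaller numbers. By König's lemma this cannot continue forever. ∎

## 5. The number of special values

The aim of this section is to prove that $|\Sigma|\le8$ at every loop step. Fix a loop step, performed at stage $t$. Thus $E'=E_t$, $E''=E_{t+1}$ and $\mathcal K=\mathcal K_t$. Since $u\ne0$, we have $K^1\ne0$.

Suppose that $\lambda_1,\dots,\lambda_5$ are distinct right special values. Choose objects $L_a$ and non-coboundaries $w_a\in E''(L_a,H_{\lambda_a})$. Since $\mathcal R$ is nilpotent, we may replace $w_a$ by a multiple $\rho w_a$, with $\rho\in\mathcal K(K,K)$, so that
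$$\mathcal R(K,K)\,w_a\subset\partial\mathcal P(L_a,H_{\lambda_a}).\tag{2}$$
By Lemma 4.1, $w_a$ is a coboundary in $E(L_a,H_\lambda)$ for almost all $\lambda$. The corresponding linear system is therefore solvable over $k(x)$. Clearing denominators, we find $0\ne p\in k[x]$ and $q_a\in\mathcal P(L_a,K)[x]$ with
$$(\sigma_K+xu)q_a^1-q_a^0\sigma_{L_a}=p\,w_a.\tag{3}$$
Let $\ell_a$ be the polynomial of degree $4$ with $\ell_a(\lambda_b)=\delta_{ab}$.

Let $\mathbf U=(U;U_1,\dots,U_5)$ be a vector space of dimension at most $2$ with five subspaces. Define a presentation $M=M(n,\mathbf U)$ by
$$M^1=K^1\otimes k[x]_{<n}\otimes U\ \oplus\ \bigoplus_aL_a^1\otimes U_a,\qquad M^0=K^0\otimes k[x]_{\le n}\otimes U\ \oplus\ \bigoplus_aL_a^0\otimes U_a.$$
Its map is $(\sigma_K+xu)\otimes1$ on the first summand. On $L_a^1\otimes U_a$ it is $\sigma_{L_a}\otimes1+\ell_aw_a\otimes(U_a\hookrightarrow U)$. For $U=k$ and all $U_a=0$ we write $N_n$.

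Put
$$D=4t\dim\mathcal P(K,K)+4\sum_a\dim\mathcal P(K,L_a).$$
We always take $n\ge n_0$, where $n_0$ exceeds $t+D+4$ and all the degrees $\deg(\ell_aq_a)$.

The presentation $M$ is not given as an object of stage $t$, because $K^1x^n$ is missing. If we add $K^1x^n\otimes U$ and put $x^{n+1}=0$, we obtain an object $\widehat M$. The inclusion $M\to\widehat M$ is a morphism.

Let $f:M=M(n,\mathbf U)\to M'=M(n',\mathbf U')$ be a morphism. For $0\le i\le n$, let $f_i\in\mathcal P(K\otimes U,\widehat M')$ be its restriction to $Kx^i\otimes U$, with $f_n^1=0$. Let $f_{ji}$ be the component of $f_i$ in $Kx^j\otimes U'$.

**Lemma 5.1.** *For $i\le n-t$ we have $f_i\in\mathcal K$. There is a unique $\gamma_f\in\operatorname{Hom}(U,U')[x]$ such that*
$$\sum_j\bar f_{ji}\,x^j=x^i\gamma_f\qquad(0\le i\le n-t).$$
*Moreover $\deg\gamma_f<n'-n+t$.*

*Proof.* Since $f$ is a morphism,
$$\partial f_i=f_{i+1}u\qquad(0\le i<n).\tag{4}$$
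We show by induction on $s\le t$ that $f_i\in\mathcal K_s$ for $i\le n-s$. For $s=0$ there is nothing to prove, as $\mathcal K_0=\mathcal P$. Let $s<t$ and $f_{i+1}\in\mathcal K_s$. We have $u\in E_t\subset E_{s+1}$, and $E_{s+1}$ is a $\mathcal K_s$-bimodule. So (4) gives $\partial f_i\in E_{s+1}$, that is, $f_i\in\mathcal K_{s+1}$.

For $i<n-t$, take the component of (4) in $Kx^j\otimes U'$ and reduce modulo $E''$. The terms involving some $w_a$ disappear, and so does $\sigma_Kf_{ji}-f_{ji}\sigma_K$. What remains is
$$\bar f_{j-1,i}=\bar f_{j,i+1}\qquad(0\le j\le n'),$$
where $\bar f_{-1,i}=0$. Also $\bar f_{n',i}=0$. Indeed, $f^1_{n',i}=0$, so no entry of $f_{n',i}$ is invertible in the local ring $\mathcal K(K,K)$.

The formula follows with $\gamma_f=\sum_j\bar f_{j0}x^j$. Its case $i=n-t$ gives the bound on the degree. ∎

Clearly $\gamma_f$ is linear in $f$, and $\gamma_1=1$.

**Lemma 5.2.** *If $g:M'\to M(n'',\mathbf U'')$ is another morphism, then $\gamma_{gf}=\gamma_g\gamma_f$.*

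*Proof.* Consider the components of $f_i$ in the $L_a\otimes U'_a$ and in the last $t$ copies $Kx^j\otimes U'$, those with $j>n'-t$. Together they lie in a vector space of dimension at most $D$. Hence there is a nonzero polynomial $b=\sum_{i\le D}b_ix^i$ such that all these components of $f_b=\sum b_if_i$ vanish.

Write $f_{jb}$ for the remaining components. Then
$$(gf)_b=\sum_{j\le n'-t}g_jf_{jb},$$
and by Lemma 5.1 all factors on the right lie in $\mathcal K$. Taking scalar parts, we get
$$b\,\gamma_{gf}=\sum_jx^j\gamma_g\bar f_{jb}=b\,\gamma_g\gamma_f.$$
Now cancel $b$. ∎

The next lemma supplies the missing control at infinity.

**Lemma 5.3.** *There is an $n\geq n_0$ such that $\gamma_f$ is constant for every morphism $f:M(n,\mathbf U)\to M(n,\mathbf U')$.*

*Proof.* For a morphism $f:N_n\to N_{n'}$ with $n'\ge n$ and $\gamma_f\ne0$, call $\deg\gamma_f-(n'-n)$ its *excess*. The excess is less than $t$ by Lemma 5.1, and it is additive under composition by Lemma 5.2. If every $N_n$ were the source of a morphism of positive excess, we could compose $t$ such morphisms and get a contradiction. So we can fix $n$ such that $\deg\gamma_f\le n'-n$ for all $n'\geq n$ and all $f:N_n\to N_{n'}$.

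Define
$$\iota:M(n,\mathbf U')\to N_{n+\deg p}\otimes U'$$
as multiplication by $p$ on the first summand, and as $\ell_aq_a\otimes(U'_a\hookrightarrow U')$ on $L_a\otimes U_a'$. By (3) it is a morphism, and $\gamma_\iota=p\cdot1$.

Now let $f:M(n,\mathbf U)\to M(n,\mathbf U')$. The restriction of $\iota f$ to $N_n\otimes U$ is a matrix of morphisms $N_n\to N_{n+\deg p}$, and its polynomial is $p\gamma_f$. Therefore $\deg(p\gamma_f)\le\deg p$, so $\gamma_f$ is constant. ∎

We fix such an $n$ from now on.

**Lemma 5.4.** *For every morphism $f:M(n,\mathbf U)\to M(n,\mathbf U')$ and every $a$, we have $\gamma_f(U_a)\subset U_a'$.*

*Proof.* Let $v\in U_a$, and let $\varphi$ be a linear form on $U'$ vanishing on $U_a'$. Define $\pi:M(n,\mathbf U')\to H_{\lambda_a}$ on the first summand by applying $\varphi$ and evaluating at $x=\lambda_a$. Let $\pi$ be zero on the other summands. It is a morphism, because $\ell_b(\lambda_a)=0$ for $b\ne a$ and $\varphi(U_a')=0$.

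Put $h=\pi f$, and let $\rho$ be the restriction of $h$ to $K\ell_a\otimes v$. By Lemma 5.1, $\rho\in\mathcal K(K,K)$ and
$$\bar\rho=\ell_a(\lambda_a)\,\varphi(\gamma_fv)=\varphi(\gamma_fv).$$
The equation $\partial h=0$, restricted to $L_a^1\otimes v$, says that $\rho w_a$ is a coboundary in $E(L_a,H_{\lambda_a})$. By (2), so is $\bar\rho\,w_a$. Since $w_a$ is not a coboundary, $\varphi(\gamma_fv)=0$. ∎

**Proposition 5.5.** *A loop step has at most four right special values and at most four left special values.*

*Proof.* Suppose there are five right special values, and keep the notation above. Let $c=(c_1,c_2)$, with $c_1,c_2$ distinct and different from $0,1$. Let $\mathbf U_c$ be $k^2$ with the five lines of slopes $0,\infty,1,c_1,c_2$, and put $M_c=M(n,\mathbf U_c)$.

Since $\gamma_1=1$, some primitive idempotent $\varepsilon$ of $\operatorname{End}M_c$ has $\gamma_\varepsilon\ne0$. Suppose the corresponding indecomposable summand is also a summand of $M_{c'}$. Then $\varepsilon=gf$ for morphisms $f:M_c\to M_{c'}$ and $g:M_{c'}\to M_c$. By Lemmas 5.2–5.4, $\gamma_f$ is a nonzero linear map carrying each line of $\mathbf U_c$ into the corresponding line of $\mathbf U_{c'}$. The first three lines force it to be a scalar, and the last two give $c=c'$. This contradicts Lemma 2.1.

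The duality $\operatorname{Hom}(-,A)$ on projectives takes presentations over $A$ to presentations over $A^{\mathrm{op}}$. It preserves stages and steps, as well as the conclusions of Lemmas 2.1 and 4.1. It interchanges the two sides, so the same argument bounds the left special values. ∎

## 6. Homogeneous tubes

It remains to show that every non-special value gives a homogeneous tube. Given $d$, choose $m_0$ so that all modules of dimension at most $d$ have minimal presentations of size at most $m_0$. Next choose $m\ge m_0$ as follows. If $X$ is an indecomposable with a presentation of size at most $m_0$, then every indecomposable joined to $X$ by an irreducible map must have a presentation of size at most $m$. This is possible because $|\tau^{\pm1}X|\le(\dim A)^2|X|$. Run the reduction with this $m$.

**Proposition 6.1.** *Consider a loop step at a type $K$ of size at most $m_0$, and let $\lambda\notin\Sigma$. Then the modules $R[r]=\operatorname{Cok}H_\lambda[r]$ form a homogeneous tube with mouth $R=R[1]$.*

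*Proof.* Let the step take place at stage $t$. Write $H=H_\lambda$ and $H[r]=H_\lambda[r]$, and consider the natural morphisms
$$H\xrightarrow{\ \iota\ }H[2]\xrightarrow{\ \pi\ }H.$$
A morphism $g:N\to H$ lifts along $\pi$ exactly when $ug$ is a coboundary. We claim that it does so whenever $N$ is indecomposable of size at most $m$ and $g$ is not invertible. By Proposition 4.4 and Lemma 4.3 there are three cases.

1. $N$ is an object of stage $t$, and $\lambda$ is not an eigenvalue of $X_N$. Then $g\in\mathcal R$ by (1). So $ug\in E''$ is a coboundary.
2. $N=H[r]$. The scalar part $\bar g$ is a non-invertible map of $k[x]$-modules, so $H(\bar g)$ lifts. The difference $g-H(\bar g)$ lies in $\mathcal R$ and lifts as in case 1.
3. $N$ was removed at a loop step at a stage $s<t$. Then $g\in\mathcal K_s$ and $u\in E_{s+1}$, so $ug\in E_{s+1}(N,H)$. The eigenvalue of $N$ does not occur in $H$ at that step. Hence $ug$ is a coboundary by Lemma 4.2.

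Symmetrically, every non-invertible morphism from $H$ to such an $N$ extends along $\iota$.

By the choice of $m$, the minimal right almost split map ending in $R$ factors through $R[2]\to R$. Likewise the minimal left almost split map starting in $R$ factors through $R\to R[2]$. The module $R[2]$ is indecomposable and not isomorphic to $R$. Consequently the two maps in the exact sequence $R\to R[2]\to R\to0$ are nonzero and do not split, so they are minimal left and right almost split, respectively. The first is irreducible and not surjective, hence injective. Thus
$$0\to R\to R[2]\to R\to0$$
is almost split. All the modules $\operatorname{Cok}H_{\lambda'}$ belong to one block. By Theorem 2.2 b), $R$ is the mouth of a homogeneous tube $T_1,T_2,\dots$, and $T_2\cong R[2]$.

Suppose $T_j\cong R[j]$ for $j\le r$. Apply $H(-)$ to the almost split sequence of $k[x]$-modules ending in $k[x]/(x-\lambda)^r$. We get a sequence, split in each degree,
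$$0\to H[r]\to H[r-1]\oplus H[r+1]\to H[r]\to0,$$
given by an element $e\in E'(H[r],H[r])$. A morphism $g$ ending in $H[r]$ lifts exactly when $eg$ is a coboundary. As in case 2, now using Lemma 4.2, every non-invertible endomorphism of $H[r]$ lifts.

If $g:N\to H[r]$ is not a retraction, then $egh$ is therefore a coboundary for every morphism $h:H[r]\to N$. Since $\tau R[r]\cong R[r]$, Lemma 2.3 shows that $g$ lifts. Hence $R[r-1]\oplus R[r+1]\to R[r]$ is right almost split, and its source has $T_{r-1}\oplus T_{r+1}$ as a summand. It follows that $T_{r+1}\cong R[r+1]$. ∎

We can now prove the first theorem of the introduction.

**Theorem 6.2.** *Take the pencils $\sigma_K+xu$ of the loop steps at types of size at most $m_0$, with their sets $\Sigma$ of special values. Then $|\Sigma|\le8$. For each pencil, the values $\lambda\notin\Sigma$ give distinct homogeneous tubes $\{R_\lambda[r]\mid r\ge1\}$. These tubes contain all but finitely many indecomposables of dimension at most $d$.*

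*Proof.* The bound is Proposition 5.5. We have $R_\lambda[r]=\operatorname{Cok}H_\lambda[r]$, and these modules are pairwise non-isomorphic. So the second statement is Proposition 6.1.

By Proposition 4.4, the minimal presentation of an indecomposable of dimension at most $d$ is either one of the finitely many types of the last stage, or a removed $H_\lambda[r]$. In the second case $K$ has size at most $m_0$. ∎

**Remark 6.3.** No bound smaller than seven is possible. Choose eight distinct points of $\mathbb P^1$. Form one-point extensions of the Kronecker algebra by the simple regular modules at four of them, and one-point coextensions by those at the other four.

In a module over the resulting algebra, the extension vertices map only to the preinjective part and to the first four tubes. The coextension vertices receive maps only from the preprojective part and from the last four tubes. So every indecomposable lives on one of two tubular algebras of type $(2,2,2,2)$, and the algebra is tame [12].

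The eight chosen modules lie in components containing a projective or an injective. A pencil which covers the Kronecker modules of length two thus gives a nonconstant morphism $k\setminus\Sigma\to\mathbb P^1$ missing eight points. Hence $|\Sigma|\ge7$.

## 7. GR measure of homogeneous modules

Fix a pencil from Theorem 6.2. Let $B$ be its cokernel and $G=B\otimes_{k[x]}k(x)$. For $\lambda\notin\Sigma$ we have $|R_\lambda[r]|=r|R_\lambda|$ for all $r$. So $B$ is free over the local ring $\mathcal O$ of $k[x]$ at $\lambda$. In particular $h=|R_\lambda|$ is the rank of $B$, and $h\ge2$ since there are infinitely many $R_\lambda$.

**Lemma 7.1.** *Let $\lambda\notin\Sigma$, and let $X$ be a module with no summand in the tube of $R_\lambda$. Then*
$$\dim_k\operatorname{Hom}(X,R_\lambda)=\dim_{k(x)}\operatorname{Hom}(X,G).$$
*If $X$ embeds in some $R_\lambda[r]$, then $X$ embeds in $G$.*

*Proof.* A projective presentation of $X$ exhibits $\operatorname{Hom}(X,B\otimes\mathcal O)$ as the kernel of a map $\Delta$ between free $\mathcal O$-modules of finite rank. The kernel of $\Delta$ modulo $(x-\lambda)^r$ is $\operatorname{Hom}(X,R_\lambda[r])$. By the almost split sequences of the tube, it has dimension $r\dim\operatorname{Hom}(X,R_\lambda)$ for every $r$.

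Hence all nonzero elementary divisors of $\Delta$ are units. This gives the equality. It also shows that every map $X\to R_\lambda[r]$ lifts to $B\otimes\mathcal O\subset G$, and a lift of a monomorphism is a monomorphism. ∎

The first part of the next proof adapts an argument of Bo Chen for tame quivers, reproduced in [16, Lemma 5.1]. For related results on GR inclusions in homogeneous tubes see Ringel [14].

**Theorem 7.2.** *For $\lambda,\lambda'\notin\Sigma$, the modules $R_\lambda$ and $R_{\lambda'}$ have the same GR measure and, up to isomorphism, the same GR submodules. Moreover*
$$\mu(R_\lambda[r])=\mu(R_\lambda)\cup\{2h,\dots,rh\}.$$

*Proof.* Let $X$ and $X'$ be GR submodules of $R_\lambda$ and $R_{\lambda'}$. Since $|X|<h$, Lemma 7.1 applies to $X$ and to all its quotients. In particular $X$ embeds in $G$.

Let $X_0$ be the intersection of the kernels of all maps $X\to R_{\lambda'}$. Then $\operatorname{Hom}(X/X_0,R_{\lambda'})=\operatorname{Hom}(X,R_{\lambda'})$. By Lemma 7.1 we get $\operatorname{Hom}(X/X_0,G)=\operatorname{Hom}(X,G)$, so $X_0=0$. Thus $X$ embeds in a sum of copies of $R_{\lambda'}$, and Theorem 3.1 gives
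$$\mu(X)\le\mu(X')\cup\{h\}.$$
All elements of $\mu(X)$ and $\mu(X')$ are smaller than $h$, so $\mu(X)\le\mu(X')$. By symmetry equality holds, and $\mu(R_\lambda)=\mu(R_{\lambda'})$. This measure starts with $\mu(X)$. So Theorem 3.1 provides a monomorphism $X\to R_{\lambda'}$, and its image is a GR submodule.

For the last formula let $Y$ be a proper indecomposable submodule of $R_\lambda[r]$, with $r\ge2$. If $Y$ lies in the tube, then $Y\cong R_\lambda[j]$ for some $j<r$. Otherwise $Y$ embeds in $G$ by Lemma 7.1, and hence in $B$ modulo its torsion. The latter embeds in $\prod_{\lambda'\notin\Sigma}R_{\lambda'}$. So $Y$ embeds in a finite sum of modules $R_{\lambda'}$, and $\mu(Y)\le\mu(R_\lambda)$.

It follows that $R_\lambda[r-1]$ is a GR submodule of $R_\lambda[r]$. The formula follows by induction. ∎

## 8. The number of GR segments

In this section $A$ is again arbitrary. We treat the tame and the wild case separately.

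**Proposition 8.1.** *A tame algebra which is not domestic has infinitely many GR segments.*

*Proof.* Apply Theorem 6.2 for all $d$, and suppose that the ranks $h$ of the resulting pencils are bounded by some $d_0$. Then in each dimension almost all indecomposables lie in homogeneous tubes whose mouth has length at most $d_0$. All but finitely many of these tubes come from the pencils chosen for $d_0$, so $A$ is domestic. Hence infinitely many ranks $h$ occur.

By Theorem 7.2, each such $h$ gives a strictly increasing sequence of measures $I_{h,r}=\mu(R_\lambda[r])$. Its union $I_h$ is eventually an arithmetic progression of difference $h$. So the sets $I_h$ are pairwise distinct.

If there were finitely many segments, two of these sequences would eventually lie in the same segment. Say they belong to $h$ and $h'$, with $I_h<I_{h'}$. For large $r'$ we have $I_{h,r}<I_{h',r'}$ for all $r$. Then infinitely many measures lie between two members of one segment, which is impossible. ∎

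For wild algebras we use string modules [10]. A word $w=w_1\cdots w_n$ in the letters $y,z$ defines a $k\langle y,z\rangle$-module $M_w$ with basis $e_0,\dots,e_n$. The action is $e_{i-1}y=e_i$ if $w_i=y$, and $e_iz=e_{i-1}$ if $w_i=z$; all other products are zero. These modules are indecomposable and pairwise non-isomorphic.

Let $S$ be the set of finite sequences $s=(s_1,\dots,s_l,2)$ with all $s_i\in\{1,3\}$. The lexicographic order on $S$ is dense. Let $M(s)$ be the module of the word
$$y^2z^4\;yz^{s_1}\cdots yz^{s_l}\;yz^2.$$

**Lemma 8.2.** *If $s<s'$, then $M(s)$ embeds in a finite sum of copies of $M(s')$.*

*Proof.* The two words have a common beginning which contains $y^2z^4$. After it, the word of $s'$ continues with $z$, while the word of $s$ ends or continues with $y$. So there is a homomorphism $\phi:M(s)\to M(s')$ which fixes the basis vectors of the common part and kills the others.

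The socle of $M(s)$ is spanned by $e_2$ and by one vector $e_i$ for each later block $yz^j$, namely the one following the letter $y$. Here $j\le3$. For such a block define $\phi_i$ by $e_{i-1+v}\mapsto e_{1+v}$ for $0\le v\le j+1$, and by zero on the other basis vectors. This is a homomorphism $M(s)\to M(s')$. It sends $e_i$ to $e_2$ and kills the other basis vectors of the socle.

Since $\phi(e_2)\ne0$, the maps $\phi$ and $\phi_i$ are jointly injective on the socle, hence on $M(s)$. ∎

**Theorem 8.3.** *Every algebra which is not domestic has infinitely many GR segments. If it is wild, its GR measures contain a densely ordered set.*

*Proof.* The tame case is Proposition 8.1. Let $A$ be wild, and let $F$ be an exact functor as in the definition of wildness. The modules $FM(s)$ are indecomposable and pairwise non-isomorphic. For $s<s'$, Lemma 8.2 and exactness show that $FM(s)$ embeds in a sum of copies of $FM(s')$. This embedding cannot split, so Theorem 3.1 gives
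$$\mu(FM(s))<\mu(FM(s')).$$
These measures are thus densely ordered, and no two of them lie in the same segment. ∎

In particular, every tame non-domestic algebra is a counterexample to Chen's conjecture. An explicit one is $k[y,z]/(yz,y^3,z^5)$. It is tame by [10], and the $M(s)$ are modules over it.

## References

[1] T. Brüstle, V. V. Sergeichuk, *Estimate of the number of one-parameter families of modules over a tame algebra*, Linear Algebra Appl. 365 (2003), 115–133.

[2] B. Chen, *Comparison of Auslander-Reiten theory and Gabriel-Roiter measure approach to the module categories of tame hereditary algebras*, Comm. Algebra 36 (2008), 4186–4200.

[3] B. Chen, *The Gabriel-Roiter measures and representation type*, arXiv:1010.0559.

[4] L. Chen, Z. Chen, Y. Wen, W. Xia, *Auslander-Reiten translation and the representation dimension of tame algebras*, arXiv:2611.41684.

[5] W. Crawley-Boevey, *On tame algebras and bocses*, Proc. London Math. Soc. 56 (1988), 451–483.

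[6] W. Crawley-Boevey, *Matrix problems and Drozd's theorem*, Banach Center Publ. 26, Part 1 (1990), 199–222.

[7] Yu. A. Drozd, *Tame and wild matrix problems*, Lecture Notes in Math. 832, Springer, 1980, 242–258.

[8] V. Dlab, C. M. Ringel, *Indecomposable representations of graphs and algebras*, Mem. Amer. Math. Soc. 173 (1976).

[9] W. Geigle, H. Lenzing, *A class of weighted projective curves arising in representation theory of finite dimensional algebras*, Lecture Notes in Math. 1273, Springer, 1987, 265–297.

[10] I. M. Gelfand, V. A. Ponomarev, *Indecomposable representations of the Lorentz group*, Russian Math. Surveys 23 (1968), 1–58.

[11] M. Hoshino, *DTr-invariant modules*, Tsukuba J. Math. 7 (1983), 205–214.

[12] C. M. Ringel, *Tame algebras and integral quadratic forms*, Lecture Notes in Math. 1099, Springer, 1984.

[13] C. M. Ringel, *The Gabriel-Roiter measure*, Bull. Sci. Math. 129 (2005), 726–748.

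[14] C. M. Ringel, *Gabriel-Roiter inclusions and Auslander-Reiten theory*, J. Algebra 324 (2010), 3579–3590.

[15] V. V. Sergeichuk, *Canonical matrices for linear matrix problems*, Linear Algebra Appl. 317 (2000), 53–102.

[16] Cs. Szántó, I. Szöllősi, *Ringel-Hall numbers and the Gabriel-Roiter submodules of simple homogeneous regular modules*, arXiv preprint, 2013.
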